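# The product theorem for Chevalley groups without dimensional estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that an approximate subgroup generating $\mathrm{SL}_n(\mathbb F_q)$, or any finite Chevalley group, is either very small or almost the whole group, with polynomial bounds uniform in the field. The proof uses linear algebra, counting, and textbook facts about tori and root subgroups. It does not use the Larsen–Pink inequality.

## 1. Introduction

Throughout, $K\ge2$. A finite subset $A$ of a group is a *$K$-approximate group* if $1\in A=A^{-1}$ and $A^2$ is covered by at most $K$ left translates of $A$.

**Theorem 1.** *Let $G$ be a Chevalley group of dimension $d$ over a finite field, for example $\mathrm{SL}_n(\mathbb F_q)$. Let $A$ be a $K$-approximate group generating $G$. Then*
$$|A|\le K^{C}\qquad\text{or}\qquad |A|\ge K^{-C}|G|,$$
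*where $C$ is effective and depends only on $d$. If $G$ is simple, the second alternative can be taken to be $|A|\ge |G|/(2K)$.*

In the language of Breuillard, Green and Tao, $A$ is $K^C$-controlled by $\{1\}$ or by $G$. So Theorem 1 contains Theorems 2.3 and 2.4 of [BGT1]. Section 5 treats twisted groups and recovers their Theorem 2.5 on $\mathrm{GL}_n(\mathbb C)$.

### Previous proofs

Helfgott proved the theorem for $\mathrm{SL}_2(\mathbb F_p)$ and $\mathrm{SL}_3(\mathbb F_p)$ [H1, H2], and Hrushovski proved a qualitative general version [Hr]. The full theorem is due independently to Breuillard–Green–Tao [BGT1, BGT2] and Pyber–Szabó [PS]. Streamlined accounts are in [Br, T], and Bajpai, Dona and Helfgott obtained much better dependence on the rank [BDH1, BDH2].

All the proofs I know in general rank rest on dimensional estimates of Larsen–Pink type [LP],
$$|A^k\cap V|\le K^{O(1)}|A|^{\dim V/\dim G}.$$
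These are proved by an induction on varieties that controls the dimensions and degrees of images and fibres. Applied to a conjugacy class, they give a lower bound for $|A^2\cap T|$, where $T$ is a maximal torus containing a regular element of $A^2$. Applied to a singular subgroup $S<T$, they give an upper bound for $|A^2\cap S|$. The exponents must be essentially exact, because these two bounds are then compared. A pivot argument finishes the proof.

### What is new

We compare $|A^2\cap S|$ with $|A^2\cap T|$ directly, without estimating either (Lemma 3).

Suppose the two have similar size, and let $\alpha$ be a root that is trivial on $S$. Multiply $A^2\cap S$ by a regular element $a\in A^2\cap T$, and conjugate the result by $A$. For a suitably chosen $S$ this produces nearly $|A|$ elements, all with the same eigenvalue $\alpha(a)\neq1$ in the adjoint representation. They lie on one explicit hypersurface, so *any* power saving for hypersurfaces gives a contradiction. Such a saving follows from the Cauchy–Schwarz inequality (Lemma 2).

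As a result the proof needs no dimensions or degrees of varieties, fibre theorems, Bézout or Lang–Weil bounds, ultraproducts, or sum-product theorem. It needs no separate escape lemma, and no proof that $G(\mathbb F_q)$ is sufficiently Zariski-dense. The whole argument is Section 3, and Section 4 checks standard properties of the groups. The gain is in simplicity: our exponent is explicit, but does not improve the known dependence on the rank.

### Borrowed ideas

The pivot in Lemma 4 is that of [BGT1, BGT2, PS], which grew out of Helfgott's work. The last step is the quasirandomness argument of Gowers [G] (see also [NP]), with a degree bound of Landazuri and Seitz [LS]. We include short proofs of both.

Descent by intersecting translates, used in Lemma 2, is the mechanism of the escape lemma of Eskin, Mozes and Oh [EMO]. Related counting arguments appear in [Hr, H3]. De Saxcé [Sa] uses a codimension-one estimate in the discretised setting, and Schildkraut [Sc] uses linear algebra in place of dimensional estimates to find large commuting subsets.

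## 2. What we use about the group

Let $F$ be an algebraically closed field and $G\le \mathrm{GL}_d(F)$. Let $\mathcal P$ be the vector space of polynomials of degree at most $d$ in the matrix entries. Call $V\subseteq G$ **closed** if it is the set of common zeros in $G$ of some subset of $\mathcal P$. Intersections of closed sets are closed, and so are their left and right translates. We never need unions.

We assume that $G$ has a conjugation-invariant set of elements called **regular**, and a conjugation-invariant family of subgroups called **tori**, with the following properties for some $w\ge1$.

* **(P1)** $G$ has no closed normal subgroup other than $\{1\}$ and $G$.
* **(P2)** The non-regular elements form a closed set different from $G$.
* **(P3)** Each regular element lies in exactly one torus, and $[N_G(T):T]\le w$ for every torus $T$.
* **(P4)** Each torus $T$ has a nonempty set of at most $d$ homomorphisms $\alpha:T\to F^\times$, called its *roots*. Each $\alpha(t)$ is an eigenvalue of $t$. An element $t\in T$ is regular if and only if $\alpha(t)\ne1$ for every root $\alpha$.
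* **(P5)** $G$ is finite and $|T|\le wD$ for every torus $T$, where $D$ is the least dimension of a nontrivial complex representation of $G$.

The example to keep in mind is $\mathrm{PSL}_n(\mathbb F_q)$ acting on $n\times n$ matrices by conjugation. An element is regular if it comes from a matrix with distinct eigenvalues. A torus consists of the elements that are diagonal in the eigenbasis of a given regular element. The roots are the ratios $t_i/t_j$, $i\ne j$, of diagonal entries.

## 3. The proof

Let $G$ satisfy (P1)–(P4), and let $A$ be a $K$-approximate group generating $G$. For a subgroup $H$, put
$$m(H)=|A^2\cap H|,$$
and let $[A:H]$ be the number of left cosets of $H$ that meet $A$.

The set $A^k$ is covered by at most $K^{k-1}$ left translates of $A$. If $y\in zA\cap gH$, then $zA\cap gH\subseteq y(A^2\cap H)$. Hence
$$|A^k\cap gH|\le K^{k-1}m(H),\qquad |A|\le [A:H]\,m(H).\tag{1}$$
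For $x\in A$ we have $x^{-1}A^2x\subseteq A^4$ and $Ax\subseteq A^2$. Hence
$$m(xHx^{-1})\le K^3m(H),\qquad [A:xHx^{-1}]\le K[A:H].\tag{2}$$

### A power saving on closed sets

Put $\delta=2^{-\dim\mathcal P}$. This depends only on $d$.

**Lemma 2.** *If $V\ne G$ is closed and $k\ge1$, then $|A^k\cap V|\le K^{k+5}|A|^{1-\delta}$.*

*Proof.* Define the *level* of a closed set $V$ to be the dimension of the space of restrictions $\mathcal P|_V$. Translation preserves level, and a proper closed subset of $V$ has smaller level than $V$. In particular, two distinct closed sets of equal level intersect in a set of smaller level.

We prove by induction on $j$ that every closed $V\neq G$ of level at most $j$ satisfies
$$|A\cap V|\le K^6|A|^{1-2^{-j}}.\tag{3}$$
The lemma follows by taking $j=\dim\mathcal P$ and covering $A^k$ by translates of $A$.

Only the empty set has level $0$. So let $V\neq G$ be nonempty, of level at most $j$, and put $\eta=K^6|A|^{-2^{1-j}}$. By induction, every proper closed set of level less than $j$ contains at most $\eta|A|$ elements of $A$.

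Let $H=\{g\in G:gV=V\}$. Comparing levels shows that $gV\subseteq V$ implies $gV=V$, so $H=\bigcap_{v\in V}Vv^{-1}$. Thus $H$ is a proper closed subgroup of level at most $j$. Put $L=[A:H]$. We claim that
$$KL^2\eta\ge1.\tag{4}$$
If $H=\{1\}$ this is clear, since $L=|A|$ and $\eta\ge1/|A|$. Otherwise $H$ is not normal, by (P1). As $A$ generates $G$, there is $x\in A$ with $H'=xHx^{-1}\ne H$. By (2), $A$ is covered by at most $[A:H][A:H']\le KL^2$ cosets of $H\cap H'$. Each has level less than $j$, so $|A|\le KL^2\eta|A|$. This proves (4).

Choose $a_1,\dots,a_L\in A$ in distinct left cosets of $H$. Put $E=A\cap V$ and $\rho=|E|/|A|$. The sets $a_iE$ lie in $A^2$. For $i\ne l$, the set $V\cap a_i^{-1}a_lV$ has level less than $j$, so $|a_iE\cap a_lE|\le\eta|A|$. Cauchy–Schwarz gives
$$(L|E|)^2\le|A^2|\sum_{i,l}|a_iE\cap a_lE|\le K|A|\big(L|E|+L^2\eta|A|\big).$$
That is, $\rho^2\le K\rho/L+K\eta$. Using (4),
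$$\rho\le K/L+\sqrt{K\eta}\le (K+1)\sqrt{K\eta}\le K^3\sqrt\eta=K^6|A|^{-2^{-j}}.$$
This is (3). ∎

### Root kernels are negligible

Put $M=4dw^2K^6$. For the next two lemmas assume that
$$|A|^{\delta}>2wM^dK^{11}.\tag{5}$$
Call a torus **involved** if it contains a regular element of $A^2$.

**Lemma 3.** *If $T$ is involved, then $m(\ker\alpha)\le m(T)/M$ for every root $\alpha$ of $T$.*

*Proof.* For a subgroup $S\le T$, let $\nu(S)$ be the number of roots that are trivial on $S$. Choose $S$ to maximise
$$M^{\nu(S)}m(S).$$
If $\nu(S)=0$, then $M\,m(\ker\alpha)\le m(S)\le m(T)$ for every root $\alpha$, as required.

Suppose instead that some root $\alpha$ is trivial on $S$. Comparing $S$ with $T$ gives
$$m(S)\ge M^{-d}m(T).\tag{6}$$
Fix a regular $a\in A^2\cap T$, and let $R$ be the set of regular elements of $a(A^2\cap S)$.

We first show that $|R|\ge m(S)/2$. For each root $\beta$, consider the solutions $s\in S$ of $\beta(as)=1$. If $\beta$ is trivial on $S$ there are none, since $\beta(a)\ne1$. Otherwise they lie in one coset of $S\cap\ker\beta$, and maximality gives $m(S\cap\ker\beta)\le m(S)/M$. By (1), at most $Km(S)/M$ of the solutions lie in $A^2$. Summing over $\beta$, we get $|R|\ge(1-dK/M)\,m(S)\ge m(S)/2$.

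Now conjugate by $A$. By (P3) and (1), the number of distinct tori $xTx^{-1}$ with $x\in A$ is
$$[A:N_G(T)]\ge \frac{[A:T]}{w}\ge\frac{|A|}{w\,m(T)}.$$
Distinct tori share no regular element, so the corresponding sets $xRx^{-1}\subseteq A^6$ are disjoint. All their elements have the eigenvalue $\lambda=\alpha(a)$, and therefore lie in the closed set
$$V=\{g\in G:\det(g-\lambda I)=0\}.$$
Since $\lambda\ne1$, the identity is not in $V$. Lemma 2 and (6) now give
$$K^{11}|A|^{1-\delta}\ \ge\ |A^6\cap V|\ \ge\ \frac{|A|}{w\,m(T)}\cdot\frac{m(S)}2\ \ge\ \frac{|A|}{2wM^d}.$$
This contradicts (5). ∎

### The pivot

**Lemma 4.** *Some torus $T$ satisfies $[G:T]\le 2wK|A|/M$.*

*Proof.* By (P2), Lemma 2 and (5), $A$ contains a regular element. So an involved torus exists.

Let $T$ be any involved torus, let $x\in A$, and put $T'=xTx^{-1}$. The non-regular elements of $T'$ lie in the subgroups $x(\ker\alpha)x^{-1}$, where $\alpha$ runs over the roots of $T$. By Lemma 3 and two uses of (2), the number of them in $A^2$ is at most
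$$dK^3m(T)/M\le dK^6m(T')/M<m(T').$$
So $T'$ is involved. Since $A$ generates $G$, every conjugate of $T$ is involved.

By Lemma 3, an involved torus contains at least $M$ elements of $A^2$, and a proportion at most $d/M\le1/2$ of these are non-regular. Distinct tori share no regular element, so
$$K|A|\ge|A^2|\ge [G:N_G(T)]\,\frac M2\ge\frac{M}{2w}\,[G:T].\qquad∎$$

### Conclusion

**Proposition 5.** *If $G$ satisfies (P1)–(P5), then $|A|\le(2wM^dK^{11})^{1/\delta}$ or $|A|\ge|G|/(2K)$.*

*Proof.* We may assume (5). Lemma 4 and (P5) give
$$\frac{|G|}{D}\le \frac{2w^2K|A|}{M}\le\frac{|A|}{2K}.$$

Consider the operator $f\mapsto 1_A*f$ on $\ell^2(G)$, with counting measure. It is self-adjoint, it commutes with right translations, and its square has trace $|A||G|$. Each of its eigenspaces in the orthogonal complement of the constants is a nontrivial representation of $G$, so has dimension at least $D$. The corresponding eigenvalues $\mu$ therefore satisfy
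$$\mu^2\le|A||G|/D\le|A|^2/(2K).$$
Apply Cauchy–Schwarz, and then split $1_A$ into its constant and mean-zero parts:
$$\frac{|A|^3}{K}\le\frac{|A|^4}{|A^2|}\le\|1_A*1_A\|_2^2\le\frac{|A|^4}{|G|}+\frac{|A|^3}{2K}.$$
Hence $|A|\ge|G|/(2K)$. ∎

## 4. Chevalley groups satisfy (P1)–(P5)

Let $\mathbf G$ be a split adjoint simple algebraic group over $\mathbb F_q$, of dimension $d$ and rank $r$, with Weyl group $W$. Put $F=\overline{\mathbb F}_q$, and view $\mathbf G(F)$ inside $\mathrm{GL}_d(F)$ by the adjoint representation. Let $G$ be generated by the root subgroups $U_\beta=\{x_\beta(t):t\in\mathbb F_q\}$. We use the standard elements $x_\beta(t)$, $h_\beta(t)$ and their relations [C1].

Assume $q>d$. Then $q\ge4$, so $G$ is simple and (P1) holds.

**Regular elements and tori.** An element $t$ of a maximal torus of $\mathbf G$ has eigenvalues $1$ ($r$ times) and $\alpha(t)$, for $\alpha$ a root. By the Jordan decomposition, every element of $\mathbf G$ has the eigenvalue $1$ with multiplicity at least $r$. Call it regular if the multiplicity is exactly $r$. Such an element is semisimple and lies in a unique maximal torus [Bo, §§12–13].

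Take as tori of $G$ those groups $T=G\cap\mathbf T$, with $\mathbf T$ a maximal torus, that contain a regular element. Restricting the roots of $\mathbf T$ gives (P4). Since $T$ determines $\mathbf T$, the group $N_G(T)/T$ embeds in $W$. This gives (P3) for any $w\ge|W|$.

An element $g$ is non-regular exactly when the coefficient of $z^r$ in $\det((z+1)I-g)$ vanishes. This is a closed condition. If $\zeta$ generates $\mathbb F_q^\times$, a root $\alpha$ takes the value $\zeta^{2\,\mathrm{ht}(\alpha)}$ on $\prod_{\beta>0}h_\beta(\zeta)\in G$. Since $0<2|\mathrm{ht}(\alpha)|<d\le q-1$, this element is regular. So (P2) holds.

By uniqueness, each $\mathbf T$ above is Frobenius-stable. Its number of $\mathbb F_q$-points is $|\det(q-v)|$ for some $v\in W$ acting on the character lattice [C2, §3.3]. Hence $|T|\le(q+1)^r$. The next lemma then gives (P5), and we may take $w=2^{r+2}|W|$ throughout.

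**Lemma 6** (cf. [LS]). *We have $D\ge q^{r-1}(q-1)/2$.*

*Proof.* Fix a nontrivial complex representation of $G$. It is faithful, because $G$ is simple.

First exclude the types $C_r$ with $r\ge2$, including $B_2=C_2$. The long roots then form an irreducible simply laced system of rank $r$. Fix a long root $\theta$. The long roots at angle $60^\circ$ to $\theta$ fall into $s$ pairs $\{\beta_i,\theta-\beta_i\}$. For the systems $A_r$, $D_r$, $E_6$, $E_7$, $E_8$ we have $s=r-1$, $2r-4$, $10$, $16$, $28$ respectively, so $s\ge r-1$. The root subgroups for $\theta$ and these $2s$ roots commute with one another, except that
$$[x_{\beta_i}(t),x_{\theta-\beta_i}(u)]=x_\theta(\pm tu).$$

By faithfulness, the representation contains a character of the abelian group $U_\theta U_{\beta_1}\cdots U_{\beta_s}$ whose restriction $\psi$ to $U_\theta\cong\mathbb F_q$ is nontrivial. Conjugating by $\prod_i x_{\theta-\beta_i}(u_i)$ keeps $\psi$ fixed and multiplies the value at $x_{\beta_i}(t)$ by $\psi(\pm tu_i)$. This gives $q^s$ distinct characters extending $\psi$. Conjugating by the elements $h_\theta(c)$ replaces $\psi$ by the characters $t\mapsto\psi(c^2t)$, of which there are at least $(q-1)/2$. So at least $q^s(q-1)/2$ distinct characters occur.

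For type $C_r$, note that $\mathrm{SL}_2(\mathbb F_{q^r})$ preserves the symplectic form $\mathrm{Tr}_{\mathbb F_{q^r}/\mathbb F_q}\det(u,v)$. So $\mathrm{PSL}_2(\mathbb F_{q^r})\le \mathrm{PSp}_{2r}(\mathbb F_q)=G$, and the case $A_1$ gives $D\ge(q^r-1)/2$. ∎

**Proof of Theorem 1.** Since $K\ge2$, constants depending on $d$ can be absorbed into $K^C$. If $q\le d$, the group has bounded order and there is nothing to prove. If $q>d$, Proposition 5 proves the theorem for the simple group. Any Chevalley group of the same type maps onto the simple one with kernel of order at most $r+1$. The image of $A$ is a generating $K$-approximate group, and cardinalities change by a factor of at most $r+1$. ∎

**Other conventions.** Above, a Chevalley group is generated by its root subgroups. The term is sometimes also used for groups such as $\mathrm{PGL}_n(\mathbb F_q)$, in which the root subgroups generate a subgroup of index at most $r+1$. Theorem 1 extends to these by the following standard fact.

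**Lemma 7.** *If $A$ is a $K$-approximate group, $H$ is a subgroup and $k\ge2$, then $B=A^k\cap H$ is a $K^{2k}$-approximate group. If $H$ has index $i$ in $\langle A\rangle$ and $k=2i$, then $B$ generates $H$ and $|A|/i\le|B|\le K^{2i}|A|$.*

*Proof.* Cover $B^2$ by at most $K^{2k-1}$ translates $zA$. If $y\in zA\cap B^2$, then $zA\cap B^2\subseteq yB$. This proves the first claim, even with a symmetric set of translates taken from $B^2$. For the second, $A^{i-1}$ meets every coset of $H$, so the Schreier generators of $H$ lie in $A^{2i-1}$. The size bounds follow from (1) and $B\subseteq A^{2i}$. ∎

## 5. Two complements

Nothing in this section is needed for Theorem 1.

### Twisted groups

Theorem 1 also holds for every finite simple group of Lie type. Apart from finitely many groups, such a group is $\mathbf G_{sc}^\sigma$ modulo its centre, where $\sigma$ is a Steinberg endomorphism of a simply connected simple group of rank $r$ in characteristic $p$. Let $q$ be the absolute value of the eigenvalues of $\sigma$ on the character lattice. Section 4 applies, including the bound $|T|\le(q+1)^r$, with two changes.

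First, replace Lemma 6 by the Landazuri–Seitz bound $D\ge cq^r$, with $c>0$ absolute [LS].

Second, obtain a regular element from the Steinberg character of $\mathbf G_{sc}^\sigma$. This irreducible character equals $\pm|C(s)|_p$ at a semisimple element $s$ with centraliser $C(s)$, and vanishes elsewhere [C2, §6.5]. Thus
$$\sum_s |C(s)|_p/|C(s)|_{p'}=1,$$
summed over semisimple classes. Some $C(s)$ therefore has order prime to $p$. The connected centraliser of this $s$ is then a torus, so $s$ is regular.

### Complex linear groups

**Proposition 8.** *If a $K$-approximate group $A$ generates a Zariski-dense subgroup of a complex adjoint simple group $\mathbf G$, then $|A|\le K^{C}$, where $C$ depends only on $\dim\mathbf G$.*

*Proof.* Put $G=\langle A\rangle$, and define regular elements and tori as in Section 4. The Zariski closure of a proper closed normal subgroup of $G$ is proper and normal in $\mathbf G$, hence trivial. This gives (P1). Density gives (P2), and (P3) and (P4) hold as before. Lemmas 2–4 did not use finiteness of $G$. If (5) held, Lemma 4 would make $G$ virtually abelian, contradicting density. ∎

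Say that $B$ *$L$-controls* $A$ if $|B|\le L|A|$ and $A\subseteq XB\cap BX$ for some $X$ with $|X|\le L$.

**Corollary 9** ([BGT1, Theorem 2.5]). *For $n\ge2$, every $K$-approximate group $A\subseteq\mathrm{GL}_n(\mathbb C)$ is $K^{C_n}$-controlled by a $K^{C_n}$-approximate group generating a nilpotent group of class at most $n-1$.*

*Proof.* When $\langle A\rangle$ is solvable, this is the main theorem of Breuillard and Green [BG]. As in [BGT1], we reduce to that case. Constants may depend on $n$.

Let $\mathbf H$ be the Zariski closure of $\langle A\rangle$, let $\mathfrak s$ be its Lie algebra modulo the radical, and let $\phi:\mathbf H\to\mathrm{Aut}(\mathfrak s)$ be the natural map. The group $\mathrm{Aut}(\mathfrak s)^\circ=\phi(\mathbf H^\circ)$ has bounded index in $\mathrm{Aut}(\mathfrak s)$, and is a product of adjoint simple groups of total dimension at most $n^2$. Apply Lemma 7 to its preimage in $\langle A\rangle$, and Proposition 8 to each factor. This gives $|\phi(A)|\le K^C$.

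The group $\mathbf N=\ker\phi$ has solvable identity component. Every complex linear algebraic group has a finite subgroup meeting all its components [BS, Lemme 5.11]. By Jordan's theorem, such a subgroup of $\mathbf N$ has an abelian subgroup $E$ of bounded index. Then $S=E\mathbf N^\circ$ is solvable and $[A:S]\le K^C$.

By Lemma 7, $B=A^2\cap S$ is a $K^4$-approximate group. If $Y\subseteq A$ represents the cosets of $S$ that meet $A$, then $A\subseteq YB\cap BY^{-1}$. Also $|B|\le K|A|$, so $B$ $K^C$-controls $A$. Now apply [BG] to $B$. ∎
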